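\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(L^{-\infty})}

\begin{document}
\title[Peaks and clusters on a non-zero limiting profile]{Peaks and clusters on a non-zero limiting profile for a critical Moser-Trudinger equation on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mancini and Thizy found positive radial solutions of $\Delta u=\lambda u+\beta u e^{u^2}$ on the disk which blow up once on top of a non-zero weak limit. We study this phenomenon on an arbitrary smooth bounded planar domain, with no symmetry or nondegeneracy assumption. We prove that it always occurs, that the weak limit is necessarily a multiple of the first eigenfunction $v_1$, and that the lost energy is $4\pi N$, carried by $N$ peaks which converge to critical points of $v_1$. Every $N\ge1$ occurs if and only if the domain is not simply connected or $v_1$ has more than one local maximum point. Several peaks can collapse at the same point if and only if it is a saddle of $v_1$, and then any number of them can. We also obtain nodal solutions at every higher eigenvalue of every domain.
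\end{abstract}

\maketitle

\section*{Introduction}
Throughout the paper, $\Omega\subset\R^2$ is smooth, bounded and connected, and $\Delta=-\partial_1^2-\partial_2^2$. We consider noncompact sequences of solutions of
\begin{equation}\label{Eq}
\begin{cases}
&\Delta u=\lambda u+\beta u\exp(u^2)\text{ in }\Omega\,,\\
&u=0\text{ on }\partial\Omega\,,
\end{cases}
\end{equation}
where $\lambda\ge0$ and $\beta>0$ may vary along the sequence. This is the Euler-Lagrange equation of the Adimurthi-Druet inequality \cite{AD}. We write $\lambda_1$ for the first Dirichlet eigenvalue of $\Omega$, and $v_1>0$ for the associated eigenfunction with $\int_\Omega v_1^2dx=1$.

For nonlinearities of uniformly critical growth, Druet \cite{Druet} showed that a sequence of positive solutions which is bounded in $H^1_0$ loses Dirichlet energy only by multiples of $4\pi$. His work left two questions open (see \cite[Section 1]{DT}). Can blow-up coexist with a non-zero weak limit? Can several peaks accumulate at the same point? For \eqref{Eq} with $\lambda=0$, Druet and Thizy \cite{DT} proved that neither happens. Mancini and Thizy \cite{MT} then discovered that the first answer changes when $\lambda\to\lambda_1$. On the disk, for every $l>0$, they obtained positive radial solutions $u_n$ of \eqref{Eq} such that
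\begin{equation}\label{Quant}
u_n\rightharpoonup u_\infty\text{ in }H^1_0\,,\qquad \int_\Omega|\nabla u_\infty|^2dx=l\,,\qquad \int_\Omega|\nabla u_n|^2dx\to 4\pi N+l\,,
\end{equation}
with $N=1$, as well as nodal analogues at the higher radial eigenvalues.

The later examples with a non-zero weak limit that we know of are radial or change sign. Naimen \cite{Naimen} analysed radial nodal solutions. Grossi, Mancini, Naimen and Pistoia \cite{GMNP} glued one positive peak to a nondegenerate negative solution on a general domain, for the nonlinearity $u\exp(u^2+|u|^p)$ with $p\to1^+$. On symmetric domains, and after perturbing a weight, Martinazzi, Thizy and V\'etois \cite{MTV} built nodal solutions with any number of peaks collapsing at a zero of the weak limit.

Here we treat positive solutions on any domain and with any number of peaks. Given $l>0$, let $\mathcal N(\Omega,l)$ be the set of real numbers $N>0$ for which some sequence of positive solutions of \eqref{Eq} satisfies \eqref{Quant}.

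\begin{thm}[Positive case]\label{ThmMain}
For every $\Omega$ and every $l>0$, the set $\mathcal N(\Omega,l)$ consists of integers and contains $1$. Moreover:
\begin{enumerate}
\item[(i)] if $\Omega$ is not simply connected, or if $v_1$ has more than one local maximum point, then $\mathcal N(\Omega,l)=\{1,2,3,\dots\}$;
\item[(ii)] otherwise, $v_1$ has finitely many critical points, and their number is an upper bound for $\mathcal N(\Omega,l)$.
\end{enumerate}
We have $\mathcal N(\Omega,l)=\{1\}$ if $\Omega$ is convex, and also in case (ii) if $v_1$ is a Morse function.
\end{thm}

Theorem \ref{ThmMain} follows from a description of the places where peaks can sit. Let $v$ be any Dirichlet eigenfunction, and let $p\in\Omega$ be a critical point with $v(p)\ne0$. The Hessian of $|v|$ at $p$ has negative trace. Choose orthonormal coordinates $(t,z)$ centered at $p$ which diagonalize it, with $\partial_z^2|v|(p)<0$. Near $p$, the set $\{\partial_zv=0\}$ is the graph of an analytic function $\eta$, with $\eta(0)=\eta'(0)=0$, and we set
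\begin{equation}\label{Ridge}
g(t)=|v|(t,\eta(t))\,.
\end{equation}
As $g$ is analytic, there are four cases. We call $p$ a \emph{summit} if $g$ has a strict local maximum at $0$, a \emph{saddle} if it has a strict local minimum there, and an \emph{inflection point} if $g$ is strictly monotone near $0$. These are the isolated, possibly degenerate, zeros of $\nabla v$ of index $1$, $-1$ and $0$ respectively. In the fourth case $g$ is constant, and the critical set is the graph of $\eta$ near $p$. So the non-isolated critical points at a given non-zero level form a compact analytic one-dimensional manifold, made of local maximum points of $|v|$. We call its components \emph{critical curves}.

\begin{thm}[Necessary conditions]\label{ThmNec}
Let $u_n>0$ solve \eqref{Eq} with parameters $\bar\lambda_n\ge0$ and $\beta_n>0$. Assume that $u_n\rightharpoonup u_\infty\not\equiv0$ in $H^1_0$ and that $\max u_n\to+\infty$. Then $\beta_n\to0$, $\bar\lambda_n\to\lambda_1$, and $u_\infty$ is a multiple of $v_1$. Up to a subsequence, there are $N\ge1$ sequences of points $x_{i,n}\to p_i\in\Omega$ such that
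\begin{equation}\label{Meas}
|\nabla u_n|^2dx\rightharpoonup|\nabla u_\infty|^2dx+4\pi\sum_{i=1}^N\delta_{p_i}
\end{equation}
as measures on $\bar\Omega$, and
\begin{equation}\label{Laws}
\frac{u_n(x_{i,n})}{\log(1/\beta_n)}\to\frac1{u_\infty(p_i)}\,,\qquad(\lambda_1-\bar\lambda_n)\log\frac1{\beta_n}\to4\pi\sum_{i=1}^Nv_1(p_i)^2\,.
\end{equation}
Each $p_i$ is a critical point of $v_1$. If exactly $k\ge2$ of the $p_i$'s are equal to $p$, then $p$ is a saddle. If in addition $\varkappa:=\partial_t^2v_1(p)\neq0$, then the $k$ corresponding vectors
$$\sqrt{\frac{\varkappa\log(1/\beta_n)}{2v_1(p)}}\,(x_{i,n}-p)$$
converge to the zeros of the Hermite polynomial $e^{t^2}\frac{d^k}{dt^k}e^{-t^2}$ on the $t$-axis.
\end{thm}

Even the quantification \eqref{Meas} is not covered by \cite{Druet}, because the right-hand sides of \eqref{Eq} are not uniformly critical in this regime, as noted in \cite{MT}. On the disk, eliminating $\beta_n$ from \eqref{Laws} shows that the relation between $\lambda$ and $u(0)$ chosen in \cite{MT} is forced at first order. The next result is a converse to Theorem \ref{ThmNec}.

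\begin{thm}[Sufficient conditions]\label{ThmEx}
Let $l>0$. Let $\Sigma_1,\dots,\Sigma_k$ be distinct, each being a summit, a saddle or a critical curve of $v_1$. Let $N_1,\dots,N_k$ be positive integers, with $N_j=1$ if $\Sigma_j$ is a summit, and set $N=\sum N_j$. Then, for every small $\beta>0$, there is $\lambda>0$ such that \eqref{Eq} has a positive solution $u_\beta$, and as $\beta\to0$ we have $\lambda\to\lambda_1$,
$$u_\beta\rightharpoonup u_\infty=v_1\sqrt{l/\lambda_1}\ \text{ in }H^1_0\,,\qquad\big(|\nabla u_\beta|^2-|\nabla u_\infty|^2\big)dx-4\pi\sum_{i=1}^N\delta_{\xi_{i,\beta}}\rightharpoonup0\,,$$
where exactly $N_j$ of the points $\xi_{i,\beta}$ approach $\Sigma_j$.
\end{thm}

As far as we know, these are the first \emph{positive} solutions of a Moser-Trudinger critical equation with accumulating peaks. They exist for instance on a symmetric dumbbell with a thin neck whenever $v_1$ has no critical curve. One case is not decided by Theorems \ref{ThmNec} and \ref{ThmEx}: we do not determine when an inflection point carries a single peak. If $v_1$ has no inflection point, in particular if it is a Morse function, the two theorems give exactly the possible distributions of peaks among the components of the critical set.

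The construction does not use positivity, and it also extends the nodal result of \cite{MT}.

\begin{thm}[Nodal case]\label{ThmNod}
Let $l>0$ and let $\lambda_*>\lambda_1$ be a Dirichlet eigenvalue of $\Omega$, of any multiplicity. There is a sequence of sign-changing solutions of \eqref{Eq}, with $\lambda\to\lambda_*$ and $\beta\to0$, which satisfies \eqref{Quant} with $N=1$ and with $u_\infty$ an eigenfunction for $\lambda_*$. If $\lambda_*$ is simple, with normalized eigenfunction $v$, then Theorem \ref{ThmEx} holds with $(\lambda_*,v)$ in place of $(\lambda_1,v_1)$, and gives sign-changing solutions.
\end{thm}

Finally, the accumulation of positive peaks persists when the limiting nonlinearity is itself critical.

\begin{thm}\label{ThmUnif}
Let $A>\sqrt{l/\lambda_1}\max v_1$. Let $f_0\in C^2(\R)$ vanish on $(-\infty,A]$ and satisfy $|f_0|+|f_0'|+|f_0''|\le Ce^{t^2-At}$. Then Theorem \ref{ThmEx} also holds for the equation $\Delta u=\lambda u+f_0(u)+\beta u\exp(u^2)$.
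\end{thm}

For example, take $f_0\ge0$ with $f_0(t)=te^{t^2-2At}$ for large $t$. The right-hand sides $f_\beta$ then converge locally to a nonlinearity of critical growth, and $f_\beta'(t)/(tf_\beta(t))\to2$ as $t\to+\infty$, uniformly in $\beta$.

Our blow-up analysis starts from the rescaling of Adimurthi and Struwe \cite{AS} and from the weak pointwise estimates of Druet \cite{Druet}, which we reprove in our setting. The comparison with radial solutions used in \cite{DT} is then replaced by a Pohozaev identity and the positivity of $u_\infty$. In the construction, we glue exact radial solutions to Green's functions as in \cite{MTV}, where a one-dimensional balance law for clusters also appears. We work in weighted uniform norms as in \cite{DKM,DMR}, and we locate the peaks through a Pohozaev-type identity as in \cite{GMNP}. All errors are smaller than any power of $1/\log(1/\beta)$, so crude linear estimates suffice. A retraction argument in the spirit of Wa\.zewski removes the need for symmetry and nondegeneracy. For a Liouville-type equation, clusters governed by $v_1$, at its maxima rather than its saddles, were found by del Pino and Mu\~noz \cite{DM}.

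\section{Proof of Theorem \ref{ThmNec}}
We denote by $B_x(r)$ the disk of center $x$ and radius $r$, by $\|\cdot\|_p$ the norm of $L^p(\Omega)$, and by $C,c$ positive constants which may change from line to line. We set
\begin{gather*}
L=\log\frac1\beta\,,\qquad f(t)=\beta te^{t^2}\,,\qquad F(t)=\frac\beta2e^{t^2}\,,\\
\Gamma(x)=\frac1{2\pi}\log\frac1{|x|}\,,\qquad T_0(y)=\log(1+|y|^2)\,.
\end{gather*}
The Dirichlet inverse $\Delta^{-1}$ has kernel $G(x,y)=\Gamma(x-y)+H(x,y)$. If $\sigma$ is bounded with compact support, exchanging the variables in the double integrals gives
\begin{equation}\label{Self}
\int\sigma\,\nabla(\Gamma*\sigma)\,dx=0\,,\qquad\int\sigma\,x\cdot\nabla(\Gamma*\sigma)\,dx=-\frac1{4\pi}\Big(\int\sigma\,dx\Big)^2\,.
\end{equation}
We omit the index of sequences, and pass to subsequences freely. The following lemma, which says that clusters are aligned, is used in both directions of the proof.

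\begin{lem}\label{LemAlign}
Let $W$ and $\eta$ be smooth near the origin, with $\eta(0)=\eta'(0)=0$, and assume that $\partial_zW(t,z)$ has the sign of $\eta(t)-z$. Consider finitely many sequences of distinct points $\zeta_i=(t_i,z_i)\to0$, and sequences $b_i\in[c,C]$ and $\Lambda>0$. Let $D=|\zeta_{i_0}-\zeta_{j_0}|$ for some $i_0\ne j_0$, and assume that, for all $i$,
\begin{equation}\label{AlignHyp}
\Lambda\,\partial_zW(\zeta_i)=\sum_{j\ne i}b_j\frac{z_i-z_j}{|\zeta_i-\zeta_j|^2}+o\Big(\frac1D\Big)\,.
\end{equation}
Then $z_i-z_j=o(D)$ for all $i,j$ in $J=\{j:|\zeta_j-\zeta_{i_0}|=O(D)\}$.
\end{lem}
\begin{proof}
Suppose that the limits of $(z_j-z_{i_0})/D$, $j\in J$, are not all equal. Let $J^+$ and $J^-$ be the sets of indices where the limit is largest and smallest. Multiply \eqref{AlignHyp} by $b_i$ and sum over $i\in J^+$. The terms with $j\in J^+$ cancel, those with $j\notin J$ are $o(1/D)$, and the others are at least $c/D$. Hence $z_i<\eta(t_i)$ for some $i\in J^+$. Likewise $z_j>\eta(t_j)$ for some $j\in J^-$. Then $cD\le z_i-z_j<\eta(t_i)-\eta(t_j)=o(D)$, which is absurd.
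\end{proof}

Let now $u=u_n$, $\lambda=\bar\lambda_n$ and $\beta=\beta_n$ be as in Theorem \ref{ThmNec}, and let $\rho=f(u)$, extended by zero outside $\Omega$. Testing \eqref{Eq} against $v_1$ and $u$, we get $\lambda+\beta\le\lambda_1$ and $\int(1+u)\rho\,dx\le C$.

We use the boundary estimate given by the moving plane method in dimension two \cite[proof of Theorem 1.1]{DLN}: there are $\delta,C>0$, depending only on $\Omega$, such that every positive classical solution of a Dirichlet problem $\Delta u=\mathfrak f(u)$, with $\mathfrak f\ge0$ locally Lipschitz, satisfies $u\le C\|u\|_1$ within distance $10\delta$ of $\partial\Omega$. Let $K=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge5\delta\}$. Since $G(x,y)\ge cv_1(y)$ for $x\in K$, and since $u_\infty\not\equiv0$,
\begin{equation}\label{Lower}
u\ge c\int_\Omega v_1\Delta u\,dx=c\lambda_1\int_\Omega v_1u\,dx\ge c\quad\text{in }K\,.
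\end{equation}
Moreover, $w:=u-\Gamma*\rho=\lambda\Delta^{-1}u+\int H(\cdot,y)\rho(y)dy$ is bounded in $C^1_{loc}(\Omega)$.

\begin{Step}\label{StSel}
There are $N\ge1$ points $x_i$, with heights $\gamma_i=u(x_i)$ satisfying $\gamma_1\ge\dots\ge\gamma_N\to+\infty$, with the following properties. Define $\mu_i>0$ by $\beta\gamma_i^2e^{\gamma_i^2}\mu_i^2=4$. Then $\gamma_i^p\mu_i\to0$ for all $p$, $|x_i-x_j|/\mu_i\to+\infty$ for $j\neq i$, and
\begin{equation}\label{Loc}
\gamma_i\big(\gamma_i-u(x_i+\mu_i\,\cdot)\big)\to T_0\quad\text{in }C^1_{loc}(\R^2)\,.
\end{equation}
Moreover, $d^2u\rho\le C$ in $\Omega$, where $d(x)=\min(\delta,|x-x_1|,\dots,|x-x_N|)$.
\end{Step}
\begin{proof}
Suppose that some points have been selected (initially none, with $d\equiv\delta$) and that $\max d^2u\rho\to+\infty$, which is initially true as otherwise $\Delta u$ would be bounded in $L^2$. Let $x$ be a maximum point, and define $\gamma=u(x)$ and $\mu$ as above. Then $\gamma\to+\infty$, so $\operatorname{dist}(x,\partial\Omega)\ge10\delta$, and $\mu=o(d(x))$. By \eqref{Loc}, $|x-x_j|/\mu_j\to+\infty$ for the previous points.

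For fixed $R$, maximality gives $u^2\le\gamma^2+o(1)$ in $B_x(R\mu)$, hence $\mu^2(\lambda+\beta e^{u^2})\to0$ there. By Harnack's inequality, $u\ge c\gamma$ in $B_x(\mu)$. As $u$ is bounded in every $L^p$, $p<\infty$, we get $\gamma^p\mu\to0$ for all $p$. The function $T=\gamma(\gamma-u(x+\mu\,\cdot))$ satisfies $T(0)=0$ and, locally uniformly, $T\ge-o(1)$ and
$$-\Delta T=4\frac u\gamma e^{u^2-\gamma^2}+o(1)=O(1)\,.$$
So $T$ converges in $C^1_{loc}$ to a solution of $-\Delta T=4e^{-2T}$ in $\R^2$, with $T\ge T(0)=0$ and $e^{-2T}\in L^1$. By the classification of Chen and Li \cite{CL}, the only such solution is $T_0$. We add $x$ to the list. Each point contributes $4\pi-o(1)$ to $\int u\rho\,dx$, so the process stops.
\end{proof}

\begin{Step}\label{StGrad}
For $x\in K\setminus\{x_1,\dots,x_N\}$ and $x'\in K$, we have
\begin{equation}\label{Grad}
1+\int_\Omega\frac{\rho(y)}{|x-y|}dy\le\frac C{d(x)u(x)}\,,\qquad u(x)^2\le u(x')^2+C\frac{|x-x'|}{d(x)}\,.
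\end{equation}
\end{Step}
\begin{proof}
Write $d=d(x)$. In $B_x(3d/4)$ we have $\lambda+\beta e^{u^2}\le Cd^{-2}$, so $u$ is comparable to $u(x)$ in $B_x(d/2)$ by Harnack's inequality. Thus $d\,u(x)\le C\|u\|_2\le C$, and $u(x)\rho\le Cd^{-2}$ in $B_x(d/2)$. This controls the term $1$ and the regions $|x-y|\le d/2$ and $|x-y|\ge\delta$. If $d/2\le|x-y|\le\delta$, compare the positive superharmonic function $u$ with a radial harmonic function on the annulus of center $x$ and radii $d/2$ and $2|x-y|$. We obtain
$$u(y)\ge\frac{c\,u(x)}{\log(4|x-y|/d)}\ge\frac{c\,d\,u(x)}{|x-y|}\,,$$
and the first inequality follows from $\int u\rho\,dx\le C$. Since $\Gamma(x-y)-\Gamma(x'-y)\le|x-x'|/|x-y|$, it implies $u(x)-u(x')\le C|x-x'|/(d\,u(x))$. We conclude with $u(x)^2-u(x')^2\le2u(x)(u(x)-u(x'))$.
\end{proof}

Let $\bar u_i(r)$ be the mean of $u$ on $\partial B_{x_i}(r)$, and set
$$r_i=\min\Big(\delta,\frac12\min_{j\ne i}|x_i-x_j|\Big)\,,\qquad\Omega_i=\{x:|x-x_i|=d(x)<\delta\}\supset B_{x_i}(r_i)\,.$$
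Together with $\Omega_0=\{x\in\Omega:d(x)=\delta\}$, these sets partition $\Omega$ up to a null set. When the index $i$ is fixed we write $r=|x-x_i|$. By \eqref{Grad}, which implies $d\,|\nabla(u^2)|\le C$, and by \eqref{Loc},
\begin{equation}\label{Osc}
u^2\le\bar u_i(r)^2+C\ \text{ in }\Omega_i\,,\qquad|u^2-\gamma_i^2|\le C\log\Big(2+\frac r{\mu_i}\Big)\ \text{ for }r\le r_i\,.
\end{equation}
For $\mu_i\le r\le\delta$, put $\tau=\log(r^2/\mu_i^2)$ and $\theta=\gamma_i(\gamma_i-\bar u_i(r))\in(0,\gamma_i^2)$. Then
\begin{gather}
\frac{d\theta}{d\tau}=\frac{\gamma_i}{4\pi}\int_{B_{x_i}(r)}(\rho+\lambda u)\,dx\,,\qquad\tau-\theta=\gamma_i\bar u_i-\log\frac4{\beta\gamma_i^2r^2}\,,\label{Flux}\\
\beta r^2e^{\bar u_i^2}=\frac4{\gamma_i^2}\exp\Big(\tau-\theta-\theta\frac{\bar u_i}{\gamma_i}\Big)\,.\label{Dens}
\end{gather}
For any fixed $R$, \eqref{Loc} eventually gives $\theta\ge\tau$ for $r\le R\mu_i$, and $d\theta/d\tau\ge1-2R^{-2}$ for $r\ge R\mu_i$. Therefore
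\begin{equation}\label{Crude}
\tau\le(1+o(1))\theta\le2\gamma_i^2\quad\text{uniformly for }\mu_i\le r\le\delta\,.
\end{equation}
This does not make \eqref{Dens} small when $\bar u_i\ll\gamma_i$. The next step gives what is missing.

\begin{Step}\label{StKey}
Let $\varrho_i=\gamma_i^4\mu_i$. If $\varrho_i\le r_i$, then
\begin{equation}\label{Mass}
\int_{B_{x_i}(\varrho_i)}\rho\,dx=\frac{4\pi}{\gamma_i}+O(\gamma_i^{-3})\,.
\end{equation}
In all cases, $\tau-\theta\le C\log\gamma_i$, that is
\begin{equation}\label{Upper}
\gamma_i\bar u_i(r)\le\log\frac1{\beta r^2}+C\log\gamma_i\quad\text{for }\mu_i\le r\le\delta\,.
\end{equation}
\end{Step}
\begin{proof}
Assume first that $\varrho_i\le r_i$. Let $B=B_{x_i}(\varrho_i)$ and $m=\int_B\rho\,dx\ge c/\gamma_i$. By \eqref{Loc}, \eqref{Osc}, \eqref{Dens} and \eqref{Crude}, we have in $B$
\begin{equation}\label{Core}
\rho\le\frac C{\gamma_i\mu_i^2}\Big(1+\frac r{\mu_i}\Big)^{-7/2}\,,\qquad\Big|\frac1u-\frac1{\gamma_i}\Big|\le\frac C{\gamma_i^3}\log\Big(2+\frac r{\mu_i}\Big)\,.
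\end{equation}
Write $u=\Gamma*(\rho1_B)+h$. Then $|\nabla h|\le C/(\gamma_i\varrho_i)$ in $B$. Indeed, this follows from \eqref{Grad} if $r\ge\varrho_i/2$. If $r<\varrho_i/2$, we apply \eqref{Grad} at a point $x'\in\partial B_{x_i}(\varrho_i/2)$, and use that $|x'-y|\le3|x-y|$ for $y\notin B$. So, by \eqref{Self} and \eqref{Core},
$$\int_B\rho\,(x-x_i)\cdot\nabla u\,dx=-\frac{m^2}{4\pi}+O(\gamma_i^{-6})\,.$$
As $\rho\nabla u=\nabla F(u)$ and $2F(u)=\rho/u$, the same integral equals
$$\varrho_i\int_{\partial B}F(u)\,d\sigma-\int_B\frac\rho u\,dx=-\frac m{\gamma_i}+O(\gamma_i^{-4})\,.$$
This proves \eqref{Mass}. Hence $d\theta/d\tau\ge1-C\gamma_i^{-2}$ for $r\ge\varrho_i$, while $\tau\le8\log\gamma_i$ for $r\le\varrho_i$. With \eqref{Crude}, we get \eqref{Upper}.

Assume now that $r_i<\varrho_i$. By induction on $i$, we may suppose that \eqref{Upper} holds for the smaller indices. Since $r_i\to0$, there is $j$ with $|x_i-x_j|=2r_i$. The midpoint of $x_i$ and $x_j$ lies in $\Omega_j$, so \eqref{Osc} gives $\bar u_j(r_i)\ge(1-o(1))\gamma_i$. If $j<i$, then \eqref{Upper} for $j$ and $r_i\ge\mu_i$ yield
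$$(1-o(1))\gamma_j\gamma_i\le\log\frac1{\beta\mu_i^2}=(1+o(1))\gamma_i^2\,.$$
Thus $\gamma_j\le2\gamma_i$, which is also true if $j>i$. By \eqref{Loc} at both $x_i$ and $x_j$, we have $d\theta/d\tau\ge3/2-o(1)\ge1$ for $r\ge3r_i$. As $\tau\le C\log\gamma_i$ for $r\le3r_i$, we get \eqref{Upper} again.
\end{proof}

\begin{Step}\label{StQuant}
We have $\beta\to0$, $\lambda\to\lambda_1$ and $u_\infty=sv_1$ for some $s>0$, and \eqref{Meas} holds with $p_i=\lim x_i$. Moreover, with $\tilde s=\int uv_1dx\to s$,
\begin{gather}
w=\tilde sv_1+O(1/\gamma_N)\quad\text{in }C^1(K)\,,\label{W}\\
\gamma_i\bar u_i(r)=\log\frac1{\beta r^2}+O(\log\gamma_i+\gamma_ir)\quad\text{for }\mu_i\le r\le r_i\,.\label{Two}
\end{gather}
\end{Step}
\begin{proof}
By \eqref{Lower} and \eqref{Upper} at $r=\delta$, we have $\beta\le e^{-c\gamma_1}$. In $\Omega_0$, $u$ is bounded by \eqref{Grad} and the boundary estimate, so $\rho\le Ce^{-c\gamma_1}$ there. Where $\bar u_i\ge\gamma_i/2$, the exponent in \eqref{Dens} is at most $-\tau/4$ by \eqref{Crude}. Where $\bar u_i\le\gamma_i/2$, it is at most $-c\gamma_i$ by \eqref{Lower} and Step \ref{StKey}. Thus, by \eqref{Osc}, $u\le C\gamma_i$ in $\Omega_i$, and
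\begin{equation}\label{Decay}
\gamma_i^2F(u)+\gamma_i\rho\le\frac C{r^2}\Big(\sqrt{\frac{\mu_i}r}+e^{-c\gamma_i}\Big)\quad\text{in }\Omega_i\setminus B_{x_i}(\mu_i)\,.
\end{equation}
Since $\log(\delta/\mu_i)\le\gamma_i^2$, we deduce that, uniformly in $R\ge1$,
\begin{equation}\label{Tail}
\gamma_i\int_{\Omega_i\setminus B_{x_i}(R\mu_i)}\rho\,dx\le C\big(R^{-1/2}+e^{-c\gamma_i}\big)\,.
\end{equation}
With \eqref{Loc}, this shows that $\gamma_i\int_{\Omega_i}\rho\,dx\to4\pi$, that $\|\rho\|_1=O(1/\gamma_N)$, and that $u\rho\rightharpoonup4\pi\sum\delta_{p_i}$. So $u_\infty$ is a nonnegative eigenfunction, whence $u_\infty=sv_1$ and $\lambda\to\lambda_1$. Testing \eqref{Eq} against $\phi u$, with $\phi\in C^1(\bar\Omega)$, gives \eqref{Meas}.

The function $\hat u=u-\tilde sv_1$ is orthogonal to $v_1$ and satisfies $\hat u-\lambda\Delta^{-1}\hat u=\Delta^{-1}\big(\rho-v_1\int\rho v_1dx\big)$. Hence $\|\hat u\|_4\le C\|\rho\|_1$, and \eqref{W} follows by elliptic estimates. Finally, \eqref{Two} follows from \eqref{Osc} and \eqref{Flux} if $r\le\varrho_i$. For $\varrho_i\le r\le r_i$, \eqref{Mass} and \eqref{Tail} with $R=\gamma_i^4$ give $d\theta/d\tau=1+O(\gamma_i^{-2}+\gamma_ir)$, and we integrate, using \eqref{Crude}.
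\end{proof}

\begin{Step}\label{StForce}
Let $\eps_i=\frac1{\gamma_ir_i}+\sum_{j\ne i}\frac1{\gamma_j|x_i-x_j|}$. Then
\begin{equation}\label{Force}
\tilde s\,\nabla v_1(x_i)=\sum_{j\ne i}\frac2{\gamma_j}\frac{x_i-x_j}{|x_i-x_j|^2}+o(\eps_i)+O\Big(\frac1{\gamma_N}\Big)\,.
\end{equation}
\end{Step}
\begin{proof}
Let $B=B_{x_i}(r_i/2)$, and let $\pi_i$ be the probability measure proportional to $\rho1_B$. By \eqref{Decay}, $\int_B\rho\nabla u\,dx=\int_B\nabla F(u)\,dx=o(\gamma_i^{-2}r_i^{-1})$. So, by \eqref{Self}, the mean of
$$\nabla w+\nabla\Gamma*(\rho1_{\Omega\setminus B})$$
with respect to $\pi_i$ is $o(\eps_i)$. By \eqref{Decay} and \eqref{Tail}, $\pi_i$ is tight around $x_i$ at scale $\mu_i$, and $\int r\,d\pi_i=o(1/\gamma_i)$. Hence $\nabla w$ contributes $\tilde s\nabla v_1(x_i)+O(1/\gamma_N)$, by \eqref{W}. The parts of $\rho$ in $\Omega_0$ and in $\Omega_i\setminus B$ contribute $o(1/(\gamma_ir_i))$, since $\rho=o(\gamma_i^{-1}r^{-2})$ there. Lastly, if $j\ne i$, then $|x-y|\ge|x_i-x_j|/4$ for $x\in B$ and $y\in\Omega_j$, and $\mu_i+\mu_j=o(|x_i-x_j|)$. By \eqref{Tail}, the part of $\rho$ in $\Omega_j$ therefore contributes $\frac{4\pi}{\gamma_j}\nabla\Gamma(x_i-x_j)+o(\eps_i)$.
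\end{proof}

\begin{Step}\label{StSep}
We have $\gamma_ir_i\to+\infty$ and $\nabla v_1(p_i)=0$ for all $i$, and \eqref{Laws} holds.
\end{Step}
\begin{proof}
Let $i$ minimize $\gamma_ir_i$, and suppose that this minimum is bounded. Then $r_i\to0$, and $J=\{j:|x_j-x_i|=O(r_i)\}$ has at least two elements. Let $j\in J$, so that $r_j\le Cr_i$. By \eqref{Lower} and \eqref{Grad}, $c\le\bar u_i(r_i)\le C\bar u_j(r_i)$. Comparing \eqref{Upper} for $j$ with \eqref{Two} for $i$ at $r=r_i$, we get $\gamma_j\le C\gamma_i$. By minimality, it follows that $\gamma_j\ge c\gamma_i$ and $r_j\ge cr_i$. So the points $y_j=\lim(x_j-x_i)/r_i$ are distinct, and $b_j=\lim\gamma_i/\gamma_j\in(0,+\infty)$.

Multiply \eqref{Force}, written at $x_j$ for $j\in J$, by $\gamma_ir_i$. By minimality, $\gamma_ir_i\eps_j\le N$, so the errors tend to $0$. The left-hand side and the terms coming from indices outside $J$ are bounded, and their limits do not depend on $j\in J$. Hence the vector
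$$\sum_{k\in J\setminus\{j\}}b_k\frac{y_j-y_k}{|y_j-y_k|^2}$$
does not depend on $j\in J$. Take a coordinate which is not constant on the $y_j$'s. That component of the vector is positive where the coordinate is maximal, and negative where it is minimal. This contradiction proves that all the $\gamma_ir_i$ tend to $+\infty$. So $\eps_i\to0$, and \eqref{Force} gives $\nabla v_1(p_i)=0$.

Now fix $i$ and take $r=1/\gamma_i\in[\mu_i,r_i]$. For $y\in\Omega_j$, $j\ne i$, we have $|y-x_i|\ge r_j\ge1/\gamma_j$. So the mean of $\Gamma*\rho$ on $\partial B_{x_i}(r)$ is
$$\frac1{2\pi}\int_\Omega\rho(y)\log\frac1{\max(r,|y-x_i|)}\,dy=O\Big(\sum_j\frac{\log\gamma_j}{\gamma_j}\Big)=o(1)\,.$$
Thus $\bar u_i(r)\to sv_1(p_i)$ by \eqref{W}, and \eqref{Two} gives the first part of \eqref{Laws}. The second part follows, since $(\lambda_1-\lambda)\tilde s=\int\rho v_1dx=(1+o(1))\sum4\pi v_1(p_i)/\gamma_i$.
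\end{proof}

We can now conclude the proof of Theorem \ref{ThmNec}. Assume that $I=\{i:p_i=p\}$ has $k\ge2$ elements, and write $x_i=(t_i,z_i)$ in the coordinates of \eqref{Ridge}. Let $D=|x_{i_0}-x_{j_0}|\to0$ be the smallest distance between these $k$ points. By \eqref{Laws} and \eqref{Force},
\begin{equation}\label{Cluster}
\Lambda\nabla v_1(x_i)=\sum_{j\in I\setminus\{i\}}\frac{x_i-x_j}{|x_i-x_j|^2}+o\Big(\frac1D\Big)\quad\text{for }i\in I\,,\qquad\Lambda=\frac L{2v_1(p)}\,.
\end{equation}
Let $J\subset I$ be as in Lemma \ref{LemAlign}. For $i\in J$, the lemma and \eqref{Cluster} give $\Lambda\partial_zv_1(x_i)=o(1/D)$. Hence $\Lambda(z_i-\eta(t_i))=o(1/D)$, and $\Lambda\partial_tv_1(x_i)=\Lambda g'(t_i)+o(1/D)$. Let $i_+$ and $i_-$ maximize and minimize $t_i$ over $J$. By \eqref{Cluster},
\begin{equation}\label{Signs}
\Lambda g'(t_{i_-})\le-c/D\,,\qquad\Lambda g'(t_{i_+})\ge c/D\,.
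\end{equation}
As $t_{i_-}<t_{i_+}$ and both tend to $0$, this is possible only if $p$ is a saddle.

Assume finally that $\varkappa\neq0$, so that $\varkappa>0$. Subtracting the inequalities \eqref{Signs} gives $\Lambda D^2\ge c$, while \eqref{Cluster} gives $\Lambda|x_i-p|\le C/D$ for $i\in I$. So $D$ is of order $\Lambda^{-1/2}$, $J=I$, and $\sqrt{\Lambda\varkappa}\,(x_i-p)\to(y_i,0)$, where the $y_i$'s are distinct and satisfy $y_i=\sum_{j\ne i}(y_i-y_j)^{-1}$. We end with the classical argument of Stieltjes. If $P=\prod(t-y_i)$, then $P''-2tP'+2kP$ has degree less than $k$ and vanishes at each $y_i$. So it is zero, and $P$ is a multiple of the Hermite polynomial of degree $k$. Theorem \ref{ThmNec} is proved.

\section{Proof of Theorem \ref{ThmEx}}\label{SecEx}
In view of Theorem \ref{ThmNod}, we perform the finite-dimensional reduction at an arbitrary eigenvalue $\lambda_*$, with eigenspace $E$. Let $S$ be the unit sphere of $E$ for the $L^2$ norm. For $v\in S$, let $E_v=E\cap v^\perp$, and let $\Pi_v$ be the $L^2$-orthogonal projection onto $E_v$. We use local orthonormal frames of $E_v$ when differentiating in $v$. If $\lambda_*$ is simple, then $E_v=\{0\}$ and all the terms involving it may be ignored. We fix $s=\sqrt{l/\lambda_*}$, $N\ge1$ and $c_0>0$, and we set
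$$\mathcal A=\big\{(v,\xi)\in S\times\Omega^N:\ |v(\xi_i)|>c_0\,,\ |\xi_i-\xi_j|>c_0L^{-2}\text{ for }i\ne j\big\}\,.$$
All estimates are uniform in $\mathcal A$ as $L=\log(1/\beta)\to+\infty$. We write $\negl$ for a quantity which is $O(L^{-p})$ for every $p$.

\begin{lem}\label{LemRed}
For large $L$, there is $\Phi\in C^1(\mathcal A)$, and for each $(v,\xi)\in\mathcal A$ there are $u\in H^1_0\cap C(\bar\Omega)$ and $\lambda\in\R$, with the following properties.
\begin{enumerate}
\item[(a)] If $(v,\xi)$ is a critical point of $\Phi$, then $u$ solves \eqref{Eq}.
\item[(b)] We have $\lambda\to\lambda_*$, $\|u-sv\|_2\to0$ and $uf(u)\,dx-4\pi\sum\delta_{\xi_i}\rightharpoonup0$. If $v=v_1$, then $u>0$ in $\Omega$.
\item[(c)] There are numbers $m_i=(1+o(1))4\pi sv(\xi_i)/L$ such that, for unit tangent vectors $(\dot v,\dot\xi)$,
$$d\Phi(\dot v,\dot\xi)=\sum_im_i\Big(s\dot v(\xi_i)+\Big[s\nabla v(\xi_i)+\sum_{j\ne i}m_j\nabla\Gamma(\xi_i-\xi_j)\Big]\cdot\dot\xi_i\Big)+O(L^{-2})\,.$$
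\end{enumerate}
\end{lem}

The proof occupies Steps \ref{StBub}--\ref{StPhi}. Put $R=\exp((\log L)^2)$. Let $\gamma$ be a real number such that $|\gamma|/L$ lies in a fixed compact subset of $(0,+\infty)$, and define $\mu>0$ by $\beta\gamma^2e^{\gamma^2}\mu^2=4$. Then $\log(1/\mu)$ is of order $L^2$, and $\beta$, $1/R$ and $R\mu$ are $\negl$. Let $\mathcal B_\gamma$ be the radial solution of $\Delta\mathcal B_\gamma=f(\mathcal B_\gamma)$ with $\mathcal B_\gamma(0)=\gamma$. It is global, since $\frac12(\mathcal B_\gamma')^2+F(\mathcal B_\gamma)$ is nonincreasing. We set
$$\rho_\gamma=f(\mathcal B_\gamma)1_{B_0(R\mu)}\,,\quad V_\gamma=f'(\mathcal B_\gamma)1_{B_0(R\mu)}\,,\quad Z_\gamma=\partial_\gamma\mathcal B_\gamma\,,\quad m(\gamma)=\int\rho_\gamma\,dx\,.$$
There is a constant $a(\gamma)$ such that $\Gamma*\rho_\gamma=\mathcal B_\gamma-a(\gamma)$ in $B_0(R\mu)$, and $\Gamma*\rho_\gamma=m(\gamma)\Gamma$ outside. The two expressions match to first order, so $\Gamma*\rho_\gamma(x)$ is $C^1$ in $(x,\gamma)$.

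\begin{Step}\label{StBub}
Uniformly for $|y|<R$, we have $\gamma(\gamma-\mathcal B_\gamma(\mu y))=T_0(y)+o(1)$, $\mu^2V_\gamma(\mu y)=(8+o(1))(1+|y|^2)^{-2}$ and $|Z_\gamma(\mu y)|\le C$. Moreover,
\begin{equation}\label{ma}
m=\frac{4\pi+o(1)}\gamma\,,\quad m'=O(L^{-2})\,,\quad a=(1+o(1))\frac L\gamma\,,\quad a'=-(1+o(1))\frac L{\gamma^2}\,,
\end{equation}
and
\begin{equation}\label{Z}
\Gamma*(V_\gamma Z_\gamma)=Z_\gamma-a'+\negl\text{ in }B_0(R\mu)\,,\quad\int V_\gamma Z_\gamma\,dx=m'+\negl\,.
\end{equation}
\end{Step}
\begin{proof}
We have $\mathcal B_\gamma(x)=\gamma-T_\kappa(|x|/\mu)/\gamma$ for $\kappa=\gamma^{-2}$, where
$$T_\kappa(r)=\int_0^r\log\frac r\tau\ Q(\kappa,T_\kappa(\tau))\,\tau d\tau\,,\qquad Q(\kappa,T)=4(1-\kappa T)e^{-2T+\kappa T^2}\,.$$
For $\kappa=0$ the solution is $T_0$. Let $\kappa$ increase from $0$ to $\gamma^{-2}$. As long as $|T_\kappa-T_0|\le1$ on $[0,R]$, we have $\kappa T_\kappa^2=o(1)$ and $|\partial_TQ|+|\partial_\kappa Q|\le C(1+\tau)^{-3}$ along the solution. Since $\log(r/\tau)\le C(1+|\log\tau|)\log(2+r)$, Gronwall's lemma gives $|\partial_\kappa T_\kappa(r)|\le C\log(2+r)$, and so $|T_\kappa-T_0|\le C\kappa\log R=o(1)$. By continuity, these bounds hold up to $\kappa=\gamma^{-2}$. This proves the first two claims. It also shows that
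$$M_j(\kappa)=\int_0^RQ(\kappa,T_\kappa)(\log\tau)^j\,\tau d\tau\,,\qquad j=0,1\,,$$
are bounded together with their first derivatives, and that $M_0=2+O(L^{-2})$. Now $m=2\pi M_0/\gamma$ and
$$a=\gamma+\frac{M_0\log\mu+M_1}\gamma=\gamma\Big(1-\frac{M_0}2\Big)+\frac{M_0}{2\gamma}\Big(L-\log\frac{\gamma^2}4\Big)+\frac{M_1}\gamma\,,$$
which gives \eqref{ma}. The bound on $Z_\gamma$ follows from $\partial_\gamma\log\mu=-\gamma-1/\gamma$ and $0\le rT_\kappa'\le M_0$. To get \eqref{Z}, differentiate the identities defining $a$ and $m$. The motion of $\partial B_0(R\mu)$ produces a uniform measure on that circle of mass $O(R^{-2})$, whose potential in the disk is $O(L^2R^{-2})$.
\end{proof}

Given $\xi$ and $\gamma_1,\dots,\gamma_N$, the index $i$ denotes the above objects for $\gamma=\gamma_i$, translated to $\xi_i$. We set $D_i=B_{\xi_i}(R\mu_i)$, $B_i=B_{\xi_i}(L^{-3})$, $\rho^0=\sum\rho_i$, $V=\sum V_i$ and
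$$\Theta=\Delta^{-1}\rho^0=\sum_i\big(\Gamma*\rho_i+m_iH(\cdot,\xi_i)\big)\,.$$
We measure errors with
$$\|\psi\|_*=\|\psi/\omega\|_\infty\,,\qquad\omega(x)=\sum_i(\mu_i+|x-\xi_i|)^{-2}\,.$$
Direct integration gives
\begin{equation}\label{Omega}
\|\omega\|_1\le CL^2\,,\quad\|\Delta^{-1}\omega\|_\infty\le CL^4\,,\quad\int_\Omega\frac{\omega(y)}{|x-y|}dy\le\sum_i\frac{CL^2}{\mu_i+|x-\xi_i|}\,.
\end{equation}

\begin{Step}\label{StAns}
There are $\gamma_i=(1+o(1))L/(sv(\xi_i))$, of class $C^1$ on $\mathcal A$ with derivatives $O(L^C)$, and $(U,\lambda^0,e^0)\in C(\bar\Omega)\times\R\times E_v$, continuous on $\mathcal A$, such that
\begin{equation}\label{Ansatz}
U=\Delta^{-1}(\lambda^0U+e^0)+\Theta\,,\qquad\|U\|_2=s\,,\qquad\Pi_vU=0\,.
\end{equation}
They satisfy $\|\Theta\|_4+|\lambda^0-\lambda_*|+\|U-\Theta-sv\|_{C^1(\bar\Omega)}=O(1/L)$, and
\begin{equation}\label{Err}
\|f(U)-\rho^0\|_*+\|f'(U)-V\|_*=\negl\,,\quad\|U\|_\infty\le CL\,,\quad\|F(U)\|_*\le CL^{-2}\,.
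\end{equation}
\end{Step}
\begin{proof}
By the Fredholm alternative, the map
\begin{equation}\label{Outer}
(\ph,\ell,e)\mapsto\Big(\ph-\Delta^{-1}(\lambda_*\ph+\ell sv+e)\,,\ \int sv\ph\,dx\,,\ \Pi_v\ph\Big)
\end{equation}
is an automorphism of $L^p\times\R\times E_v$, for $p=2$ and $p=4$. By the implicit function theorem, for any small $\Theta\in L^p$, \eqref{Ansatz} has a unique solution near $(sv,\lambda_*,0)$, which is smooth in $(v,\Theta)$ with bounded derivative. Our function $\Theta$ satisfies $\|\Theta\|_4=O(1/L)$, and elliptic estimates give the bounds by $1/L$. In $B_i$, we have
\begin{equation}\label{hi}
\begin{split}
h_i:=U-\Gamma*\rho_i&=(U-\Theta)+m_iH(\cdot,\xi_i)+\sum_{j\ne i}m_jG(\cdot,\xi_j)\\
&=sv+\sum_{j\ne i}m_j\Gamma(\cdot-\xi_j)+O(1/L)\quad\text{in }C^1(B_i)\,.
\end{split}
\end{equation}
In particular, $h_i(\xi_i)=sv(\xi_i)+o(1)$ and $|\nabla h_i|\le CL$.

We choose the $\gamma_i$'s so that $a(\gamma_i)=h_i(\xi_i)$ for all $i$. By \eqref{ma}, we may use $a_i=a(\gamma_i)$ as unknowns, in the box $|a_i-sv(\xi_i)|\le sc_0/2$. Step \ref{StBub} gives $\|\partial_{\gamma_j}\Theta\|_2\le CL^{-2}$. It also gives $|\nabla\Gamma*\rho_j|\le CL^{-1}(\mu_j+|x-\xi_j|)^{-1}$, so that $\|\partial_{\xi_j}\Theta\|_2\le C$. Since $\Delta^{-1}$ maps $L^2$ to $C(\bar\Omega)$, the first line of \eqref{hi} shows that $h_i(\xi_i)$ is $C^1$ in all the parameters, that $\partial_{a_j}[h_i(\xi_i)]=O(L^{-1}\log L)$, and that its derivatives in $(v,\xi)$ are $O(L)$. So $(a_i)\mapsto(h_i(\xi_i))$ is a contraction of the box, and its fixed point has the stated properties.

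It remains to prove \eqref{Err}. In $D_i$ we now have $U=\mathcal B_i+O(LR\mu_i)$, and the estimates follow from Step \ref{StBub}. Outside the $B_i$'s we have $U=sv+o(1)$, so $F(U)\le C\beta$. In $B_i\setminus D_i$, with $r=|x-\xi_i|$,
\begin{equation}\label{Neck}
U=a_i+\frac{m_i}{2\pi}\log\frac1r+O(L^{-2})=O(L)\,.
\end{equation}
The function $\log(\beta r^2)+(a_i+\frac{m_i}{2\pi}\log\frac1r)^2$ is convex in $\log r$, so it is largest at $r=R\mu_i$ or at $r=L^{-3}$. Thus $r^2F(U)\le C(R^{-2}+\beta)=\negl$ in $B_i\setminus D_i$, and \eqref{Err} follows.
\end{proof}

Fix a radial function $\chi\in C_c^\infty(B_0(1))$, with $\chi\ge0$ and $\chi\not\equiv0$. Define the $\R^2$-valued functions $Y(y)=y\chi(y)$ and $Y_i=\mu_i^{-2}Y((\cdot-\xi_i)/\mu_i)$.

\begin{Step}\label{StLin}
Given $\psi\in L^\infty(\Omega)$ and $q=(q_0,q_1,\dots,q_N)\in\R\times(\R^2)^N$, there is a unique $X=(\ph,\ell,e,\alpha)\in C(\bar\Omega)\times\R\times E_v\times(\R^2)^N$ such that
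\begin{equation}\label{Lin}
\begin{cases}
&\ph=\Delta^{-1}\big(\lambda^0\ph+\ell U+e+V\ph+\sum_i\alpha_i\cdot Y_i+\psi\big)\,,\\
&\int U\ph\,dx=q_0\,,\quad\Pi_v\ph=0\,,\quad\int Y_i\ph\,dx=q_i\,.
\end{cases}
\end{equation}
Moreover, $\|X\|:=\|\ph\|_\infty+|\ell|+\|e\|_2+|\alpha|\le L^8(\|\psi\|_*+|q|)$.
\end{Step}
\begin{proof}
The operator in \eqref{Lin} is a compact perturbation of the identity, so it suffices to prove the estimate. Suppose that $\|X\|=1$ and $\|\psi\|_*+|q|\le L^{-8}$ along a sequence $L\to+\infty$. By \eqref{Omega}, $\|\Delta^{-1}\psi\|_\infty=O(L^{-4})$. Set
$$\sigma_i=V_i\ph+\alpha_i\cdot Y_i\,,\qquad\nu_i=\int\sigma_i\,dx\,,\qquad\nu=L^{-4}+\max_i|\nu_i|\,.$$
The function $\sigma_i$ is supported in $\bar D_i$ and bounded in $L^1$. As $y\mapsto G(\cdot,y)$ is H\"older continuous with values in $L^2$, we have $\|\Delta^{-1}\sigma_i\|_2\le C\nu$. The invertibility of \eqref{Outer}, which persists when $(sv,\lambda_*)$ is replaced by $(U,\lambda^0)$, then gives
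\begin{equation}\label{Lin1}
\|\ph\|_2+|\ell|+\|e\|_2\le C\nu\,,\quad\text{and so}\quad\Big\|\ph-\sum_i\Gamma*\sigma_i\Big\|_\infty\le C\nu\,.
\end{equation}
In $D_i$, the function $\ph-\Gamma*\sigma_i-\Delta^{-1}\psi$ is $O(\nu\log L)$, and its gradient is $O(L^2)$. Hence there is a constant $k_i$ such that
\begin{equation}\label{Lin2}
\ph=\Gamma*\sigma_i+k_i+O(L^{-4})\quad\text{in }D_i\,,\qquad|k_i|\le C\nu\log L\,.
\end{equation}
Multiply \eqref{Lin2} by $V_iZ_i$ and integrate. Since $Y_i$ is odd and $Z_i$ is radial around $\xi_i$, we have $\int\sigma_iZ_i\,dx=\int V_iZ_i\ph\,dx$. So \eqref{Z} gives
$$a'(\gamma_i)\nu_i=m'(\gamma_i)k_i+O(L^{-4})\,.$$
By \eqref{ma}, $|\nu_i|\le C\nu L^{-1}\log L+CL^{-3}$. Therefore $\nu=O(L^{-3})$, and $\nu\log\mu_i\to0$.

Let $\tilde\sigma_i(y)=\mu_i^2\sigma_i(\xi_i+\mu_iy)$, so that $|\tilde\sigma_i|\le C(1+|y|)^{-4}$. By \eqref{Lin2}, $\ph(\xi_i+\mu_i\,\cdot)=\Gamma*\tilde\sigma_i+o(1)$ in $B_0(R)$. So this function converges locally uniformly to a bounded $\phi$ with
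$$\phi=\Gamma*\sigma\,,\qquad\sigma=\frac{8\phi}{(1+|y|^2)^2}+\bar\alpha\cdot Y\,,\qquad\int\sigma\,dy=0\,,$$
where $\bar\alpha=\lim\alpha_i$. In particular, $\phi\to0$ at infinity. The bounded solutions of $\Delta\phi=8(1+|y|^2)^{-2}\phi$ in $\R^2$ are spanned by $(1-|y|^2)/(1+|y|^2)$ and the two components of $y/(1+|y|^2)$, since they are the first spherical harmonics in stereographic coordinates (see \cite{BP}). Testing $\Delta\phi=\sigma$ against a cut-off of $y/(1+|y|^2)$, we get $\bar\alpha=0$. The decay of $\phi$ and the condition $\int Y\phi\,dy=0$ then force $\phi=0$. Thus $\sup(1+|y|)^3|\tilde\sigma_i|\to0$, and, uniformly for $x=\xi_i+\mu_iy\in\Omega$,
$$2\pi\,\Gamma*\sigma_i(x)=\nu_i\log\frac1{\mu_i(1+|y|)}+\int\log\frac{1+|y|}{|y-y'|}\,\tilde\sigma_i(y')\,dy'\to0\,.$$
With \eqref{Lin1}, we obtain $\|X\|\to0$, a contradiction.
\end{proof}

\begin{Step}\label{StNL}
There is a $C^1$ map $(v,\xi)\mapsto(u,\lambda,\bar e,\alpha)$ on $\mathcal A$, with $u\in H^1_0\cap C(\bar\Omega)$ and $\bar e\in E_v$, such that
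\begin{equation}\label{Proj}
\begin{cases}
&\Delta u=\lambda u+\bar e+\rho\,,\quad\text{where }\rho:=f(u)+\sum_i\alpha_i\cdot Y_i\,,\\
&\|u\|_2=s\,,\quad\Pi_vu=0\,,\quad\int uY_i\,dx=0\,.
\end{cases}
\end{equation}
Moreover, $(\ph,\ell,e,\alpha)=(u-U,\lambda-\lambda^0,\bar e-e^0,\alpha)$ has norm $\negl$, we have $\|\rho-\rho^0\|_*=\negl$, and (b) of Lemma \ref{LemRed} holds.
\end{Step}
\begin{proof}
The system \eqref{Proj} is \eqref{Lin} with
$$\psi=f(U+\ph)-\rho^0-V\ph+\ell\ph\,,\qquad q_0=-\frac12\|\ph\|_2^2\,,\qquad q_i=-\int h_iY_i\,dx=O(L\mu_i)\,.$$
By \eqref{Err}, these data are $\negl$ at $X=0$, and $\|f''(U+\ph)\|_*\le CL$ if $\|\ph\|_\infty\le1/L$. So they are $O(L^{-19})$-Lipschitz on the ball $\|X\|\le L^{-20}$. By Step \ref{StLin} and the contraction principle, there is a unique solution in this ball, and it is $\negl$. The same bounds show that the linearization of \eqref{Proj} at this solution is injective, hence invertible. Now \eqref{Proj} depends on $(v,\xi)$ only through $E_v$ and the $Y_i$'s, in a $C^1$ way. So the solution is $C^1$, by the implicit function theorem and uniqueness.

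The bound on $\rho-\rho^0$ follows from \eqref{Err} and $|V|+|Y_i|\le C\omega$. As $|\nabla_xG|\le C/|x-y|$, it implies with \eqref{Omega} that
\begin{equation}\label{GradPhi}
|\nabla\ph(x)|\le\negl\sum_i(\mu_i+|x-\xi_i|)^{-1}\,.
\end{equation}
The limits in (b) hold since $u=(1+o(1))\gamma_i$ in $D_i$ and $\gamma_im_i\to4\pi$. If $v=v_1$, then $\Theta>0$. Also $u-\Theta$ vanishes on $\partial\Omega$ and converges to $sv_1$, uniformly in $\Omega$ and in $C^1$ near $\partial\Omega$. By Hopf's lemma for $v_1$, it is positive, and so $u>0$.
\end{proof}

\begin{Step}\label{StPhi}
The function $\Phi(v,\xi)=\int_\Omega\big(F(u)-\frac12|\nabla u|^2\big)dx$ satisfies (a) and (c) of Lemma \ref{LemRed}.
\end{Step}
\begin{proof}
Let $\mathcal F_i=\int(\alpha_i\cdot Y_i)\nabla u\,dx\in\R^2$. By Step \ref{StBub}, \eqref{hi} and \eqref{GradPhi}, we have $\gamma_i\mu_i\nabla u(\xi_i+\mu_iy)\to-\nabla T_0(y)$ for $|y|\le1$. As $\int Y\otimes\nabla T_0\,dy$ is a positive multiple of the identity,
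\begin{equation}\label{Alpha}
|\alpha_i|\le CL\mu_i|\mathcal F_i|\,.
\end{equation}
Let a dot denote the derivative along a unit vector $(\dot v,\dot\xi)$. We differentiate the three constraints in \eqref{Proj}. The first gives $\int u\dot u\,dx=0$. By the second, the projection of $u$ onto $E$ is $\tilde sv$, with $\tilde s=s+O(1/L)$, and so $\int\bar e\dot u\,dx=\tilde s\int\bar e\dot v\,dx$. Since $\dot\mu_i/\mu_i=O(L^C)$, the third gives
$$\int Y_i\dot u\,dx=-\int u\dot Y_i\,dx=-\int Y_i\,(\dot\xi_i\cdot\nabla u)\,dx+O(L^C)\,.$$
Hence, by \eqref{Proj} and \eqref{Alpha},
\begin{equation}\label{dPhi}
\dot\Phi=-\tilde s\int\bar e\dot v\,dx+\sum_i\mathcal F_i\cdot\dot\xi_i+\negl\sum_i|\mathcal F_i|\,.
\end{equation}
At a critical point, taking $\dot v=0$ shows that all the $\mathcal F_i$'s vanish, so that $\alpha=0$. Letting then $\dot v$ range over $E_v$, we get $\bar e=0$. This proves (a).

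Testing \eqref{Proj} against $\dot v\in E_v$, we find that
$$-\int\bar e\dot v\,dx=\int\rho\dot v\,dx=\sum_im_i\dot v(\xi_i)+\negl\,.$$
Next, $F(u)=O(\beta)$ on $\partial B_i$, so \eqref{Self} gives
$$\mathcal F_i=\int_{B_i}\big(\rho\nabla u-\nabla F(u)\big)dx=\int_{B_i}\rho\,\nabla\big(u-\Gamma*(\rho1_{B_i})\big)dx+\negl\,.$$
In $B_i$, the function $u-\Gamma*(\rho1_{B_i})$ differs from $h_i$ by $\ph-\Gamma*((\rho-\rho^0)1_{B_i})$. The gradient of this difference is $\negl$, by the equation for $\ph$ and because $\omega\le CL^6$ near $\partial B_i$. So $\mathcal F_i=\int\rho_i\nabla h_i\,dx+\negl$. Now (c) follows from \eqref{hi} and \eqref{dPhi}.
\end{proof}

Lemma \ref{LemRed} is proved, and we look for critical points of $\Phi$. We fix the eigenfunction $v$ of a simple eigenvalue, and $\Sigma_j$, $N_j$ as in Theorem \ref{ThmEx}. For a small fixed $\delta$, we choose as follows disjoint closed neighborhoods of the $\Sigma_j$'s, which contain no other critical point and no zero of $v$, and we place $N_j$ points in each of them.

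\smallskip
\emph{Near a summit $p$.} The point ranges over the component $\mathcal D$ of $\{|v|\ge|v(p)|-\delta\}$ containing $p$. This is a smooth closed disk, and $\nabla|v|$ points strictly inwards on its boundary.

\emph{Near a saddle.} We use the coordinates $\zeta=(t,z)\in[-\delta,\delta]^2$ of \eqref{Ridge}, with $|\eta|\le\delta/2$, and we require that $t_{i+1}-t_i\ge L^{-2}$ for consecutive points.

\emph{Near a critical curve.} A regular analytic parametrization of the curve extends holomorphically to a conformal chart $\zeta=(t,z)\in\R/\mathbb Z\times[-\delta,\delta]$. We set $\eta\equiv0$. We require the $t_i$'s to be cyclically ordered, with consecutive gaps at least $L^{-2}$.

\smallskip
The resulting set of configurations is a product $\mathcal T\times\mathcal Z$, contained in $\mathcal A$ if $c_0$ is small. Here $\mathcal T$ collects the $t_i$'s. It is compact, and is locally a convex polyhedron with nonempty interior. The set $\mathcal Z$ is the product of the intervals $|z_i|\le\delta$ and of the disks $\mathcal D$, so it is homeomorphic to a closed ball.

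Near a saddle or a curve, let $W(\zeta)$ be the expression of $|v|$ in the chart. Then $\partial_zW$ has the sign of $\eta(t)-z$. As the chart is conformal, $\log|\xi_i-\xi_j|-\log|\zeta_i-\zeta_j|$ is smooth near the diagonal. So Lemma \ref{LemRed} (c) gives
\begin{equation}\label{Reduced}
\nabla_{\zeta_i}\Phi=s|m_i|\nabla W(\zeta_i)-\sum_j\frac{|m_im_j|}{2\pi}\frac{\zeta_i-\zeta_j}{|\zeta_i-\zeta_j|^2}+O(L^{-2})\,,
\end{equation}
where $j$ runs over the other points of the same neighborhood, and where $t_i-t_j$ is taken in $[-\frac12,\frac12]$ for a curve. Near a summit, we simply have
\begin{equation}\label{Summit}
\nabla_{\xi_i}\Phi=s|m_i|\nabla|v|(\xi_i)+O(L^{-2})\,.
\end{equation}

\begin{Step}\label{StRetr}
For large $L$, there is $(\mathbf t,\mathbf z)\in\mathcal T\times\mathcal Z$ at which $\nabla_{\mathbf z}\Phi=0$, and $\nabla_{\mathbf t}\Phi\cdot\dot{\mathbf t}\ge0$ for every $\dot{\mathbf t}$ in the tangent cone of $\mathcal T$.
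\end{Step}
\begin{proof}
The vector $-\nabla_{\mathbf z}\Phi$ points strictly outwards on each face of $\mathcal Z$. For a disk $\mathcal D$, this follows from \eqref{Summit}. If $z_i=\pm\delta$, then $\pm\partial_zW(\zeta_i)\le-c$ and $\pm(z_i-z_j)\ge0$, so it follows from \eqref{Reduced}.

Suppose that there is no point as in the statement. Then at each point there is a vector along which $\Phi$ has negative derivative, which points strictly into $\mathcal T$ on the faces of $\mathcal T$, and strictly out of $\mathcal Z$ on the faces of $\mathcal Z$. Indeed, if $\nabla_{\mathbf z}\Phi\ne0$, we add a small inward $\mathbf t$-component to $-\nabla_{\mathbf z}\Phi$. Otherwise $\mathbf z$ is interior, and we perturb a vector $\dot{\mathbf t}$ of the tangent cone with $\nabla_{\mathbf t}\Phi\cdot\dot{\mathbf t}<0$. These conditions are open and convex, so a partition of unity gives a smooth vector field satisfying them everywhere. By compactness, $\Phi$ decreases at a definite rate along its orbits. So each orbit leaves $\mathcal T\times\mathcal Z$ in finite time, transversally through $\mathcal T\times\partial\mathcal Z$, and the exit point depends continuously on the initial point. Fixing the initial value of $\mathbf t$, we obtain a retraction of $\mathcal Z$ onto $\partial\mathcal Z$, which is impossible.
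\end{proof}

\begin{Step}\label{StInt}
For large $L$, the point of Step \ref{StRetr} is a critical point of $\Phi$. As $L\to+\infty$, each $\xi_i$ approaches the set $\Sigma_j$ to which it was assigned.
\end{Step}
\begin{proof}
We argue along a sequence $L\to+\infty$ for which all the points converge. For summits, the convergence follows from \eqref{Summit}. Near a saddle or a curve, let $I$ be the set of the indices with a given limit $\zeta^*=(t^*,z^*)$. The interactions inside $I$ cancel when we sum \eqref{Reduced}, so
$$\sum_{i\in I}\nabla_{\zeta_i}\Phi=\big(s\nabla W(\zeta^*)+o(1)\big)\sum_{i\in I}|m_i|\,.$$
As $\nabla_{\mathbf z}\Phi=0$, we get $z^*=\eta(t^*)$. This proves the convergence for curves, and shows that distinct limits have distinct $t^*$. For a saddle, the direction $\dot t_i=-t^*1_{\{i\in I\}}$ is therefore in the tangent cone of $\mathcal T$. So $t^*g'(t^*)\le0$, which forces $t^*=0$. Thus all the points converge to the saddle, and the constraints $|t_i|\le\delta$ are not saturated.

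It remains to exclude that $t_{k+1}-t_k=L^{-2}$ for two consecutive points. Such points belong to the same set $I$, and we use a real coordinate $t$ centered at $t^*$. By \eqref{Reduced} and $\nabla_{\mathbf z}\Phi=0$, Lemma \ref{LemAlign} applies to the points of $I$, with $b_j=L|m_j|/(2\pi)$, $\Lambda=sL$ and $D=|\zeta_{k+1}-\zeta_k|$, the error in \eqref{AlignHyp} being $O(1)$. Hence $D=(1+o(1))L^{-2}$. Let $I^+=\{i\in I:t_i>t_k\}$. The direction $\dot t_i=1_{\{i\in I^+\}}$ is in the tangent cone. But, by \eqref{Reduced},
$$\sum_{i\in I^+}\partial_{t_i}\Phi=O\Big(\frac1L\Big)-\sum_{i\in I^+}\sum_{j\in I\setminus I^+}\frac{|m_im_j|}{2\pi}\frac{t_i-t_j}{|\zeta_i-\zeta_j|^2}\le O\Big(\frac1L\Big)-c<0\,,$$
since all the terms of the double sum are positive, and the term $(i,j)=(k+1,k)$ is at least $c$. This contradicts Step \ref{StRetr}. So $\mathbf t$ is interior to $\mathcal T$, and $\nabla_{\mathbf t}\Phi=0$.
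\end{proof}

By Step \ref{StInt} and Lemma \ref{LemRed}, for every small $\beta$ we have a bounded, hence smooth, solution $u$ of \eqref{Eq}, which is positive if $v=v_1$. Its energy is $\lambda s^2+\int uf(u)\,dx=l+4\pi N+o(1)$, so $u\rightharpoonup sv$ in $H^1_0$. Testing \eqref{Eq} against $\phi u$, with $\phi\in C^1(\bar\Omega)$, gives the convergence of the energy densities. Theorem \ref{ThmEx} is proved.

\section{Proof of Theorems \ref{ThmMain}, \ref{ThmNod} and \ref{ThmUnif}}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
If positive solutions satisfy \eqref{Quant} with $N>0$, then $\max u_n\to+\infty$. Indeed, since $\lambda+\beta\le\lambda_1$, a uniformly bounded subsequence would be compact in $H^1_0$. So Theorem \ref{ThmNec} applies, and $N$ is an integer. The maximum of $v_1$ is attained at a summit or on a critical curve, so $1\in\mathcal N(\Omega,l)$ by Theorem \ref{ThmEx}.

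If $v_1$ has a critical curve, we are in case (i), and Theorem \ref{ThmEx} gives every $N$. Otherwise, the critical set is discrete. It is compact in $\Omega$ by Hopf's lemma, hence finite, and the Poincar\'e-Hopf theorem gives
$$\#\{\text{saddles}\}=\big(\#\{\text{summits}\}-1\big)+\#\{\text{holes of }\Omega\}\,.$$
The summits are then exactly the local maximum points. So in case (i) there is a saddle, and Theorem \ref{ThmEx} gives every $N$. In case (ii) there is none, so the points $p_i$ of Theorem \ref{ThmNec} are distinct critical points. If $v_1$ is moreover a Morse function, it has no inflection point, and the summit is its only critical point.

If $\Omega$ is convex, then $\log v_1$ is concave \cite{BL}, so the critical set is the convex set of the maximum points. Being a finite union of points and of closed curves, it is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNod}]
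Section \ref{SecEx} was written for an arbitrary simple eigenvalue, which gives the second assertion. For the first one, take $N=1$ in Lemma \ref{LemRed}. By Sard's theorem, the function $\Psi(v,\xi)=v(\xi)$ on $S\times\Omega$ has a regular value $c_1\in(0,\max\Psi)$. The set $\{\Psi\ge c_1\}$ is a compact manifold with boundary, contained in $\mathcal A$ if $c_0<c_1$. On this set, $d\Phi=sm_1(d\Psi+O(1/L))$ with $m_1>0$. So the maximum of $\Phi$ over it is interior for large $L$, and gives a solution of \eqref{Eq}. Along a sequence $\beta\to0$ for which $v$ converges, we get \eqref{Quant} as at the end of Section \ref{SecEx}. In both cases the solutions change sign, because their weak limit does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnif}]
We keep the function $U$ of Step \ref{StAns}, with $v=v_1$, and claim that
\begin{equation}\label{f0}
\|f_0^{(j)}(U+\ph)\|_*=\negl\quad\text{for }j=0,1,2\text{ and }\|\ph\|_\infty\le1/L\,.
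\end{equation}
Since $A>s\max v_1$, \eqref{Neck} and the estimate $U=sv_1+o(1)$ outside the $B_i$'s show that $U+\ph<A$, unless $r=|x-\xi_i|\le e^{-cL}$ for some $i$. So it suffices to bound $e^{U^2-AU}$ in these disks. In $D_i$ we have $AU=(1+o(1))A\gamma_i\ge(1+c)L$. Hence $e^{U^2-AU}\le2e^{-cL}F(U)\le Ce^{-cL}\omega$, by \eqref{Err}. For $R\mu_i\le r\le e^{-cL}$, \eqref{Neck} shows that $\log r^2+U^2-AU$ is a convex function of $\log r$, up to a bounded error. It is at most $-cL$ at both ends of this interval, and \eqref{f0} follows.

We now replace $f$ by $f+f_0$ in \eqref{Proj}, and add to $F$ in Step \ref{StPhi} the primitive of $f_0$ which vanishes on $(-\infty,A]$. By \eqref{f0}, the new term in $\psi$ and its Lipschitz constant are $\negl$, so Step \ref{StNL} still holds. Step \ref{StPhi} is unchanged, because $u<A$ on $\partial B_i$. Thus Lemma \ref{LemRed} holds for the new equation, and the rest of Section \ref{SecEx} uses only that lemma.
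\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} Adimurthi and O. Druet, \emph{Blow-up analysis in dimension 2 and a sharp form of Trudinger-Moser inequality}, Comm. Partial Differential Equations \textbf{29} (2004), 295--322.

\bibitem{AS} Adimurthi and M. Struwe, \emph{Global compactness properties of semilinear elliptic equations with critical exponential growth}, J. Funct. Anal. \textbf{175} (2000), 125--167.

\bibitem{BP} S. Baraket and F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations \textbf{6} (1998), 1--38.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

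\bibitem{DLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982), 41--63.

\bibitem{DKM} M. del Pino, M. Kowalczyk and M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 47--81.

\bibitem{DM} M. del Pino and C. Mu\~noz, \emph{The two-dimensional Lazer-McKenna conjecture for an exponential nonlinearity}, J. Differential Equations \textbf{231} (2006), 108--134.

\bibitem{DMR} M. del Pino, M. Musso and B. Ruf, \emph{New solutions for Trudinger-Moser critical equations in $\R^2$}, J. Funct. Anal. \textbf{258} (2010), 421--457.

\bibitem{Druet} O. Druet, \emph{Multibumps analysis in dimension 2: quantification of blow-up levels}, Duke Math. J. \textbf{132} (2006), 217--269.

\bibitem{DT} O. Druet and P.-D. Thizy, \emph{Multi-bumps analysis for Trudinger-Moser nonlinearities I. Quantification and location of concentration points}, arXiv:1710.08811.

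\bibitem{GMNP} M. Grossi, G. Mancini, D. Naimen and A. Pistoia, \emph{Bubbling nodal solutions for a large perturbation of the Moser-Trudinger equation on planar domains}, arXiv:1903.02060.

\bibitem{MT} G. Mancini and P.-D. Thizy, \emph{Glueing a peak to a non-zero limiting profile for a critical Moser-Trudinger equation}, arXiv:1807.10098.

\bibitem{MTV} L. Martinazzi, P.-D. Thizy and J. V\'etois, \emph{Sign-changing blow-up for the Moser-Trudinger equation}, arXiv:2104.04959.

\bibitem{Naimen} D. Naimen, \emph{Concentration profile, energy, and weak limits of radial solutions to semilinear elliptic equations with Trudinger-Moser critical nonlinearities}, arXiv:2008.09373.
\end{thebibliography}

\end{document}
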